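\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\uV}{\underline V}
\newcommand{\oV}{\overline V}
\newcommand{\tV}{\widetilde V}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\hU}{\widehat U}
\newcommand{\Ck}[1]{(\mathrm C_{#1})}

\begin{document}

\title{Local time of a diffusion in an arbitrary L\'evy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
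We study a one-dimensional diffusion whose potential is an arbitrary non-zero L\'evy process. The supremum of its local time at time $t$, divided by $t$, converges in law if and only if the excursions of the potential above its infimum satisfy a condition of regular variation, with some index $\kappa\in[0,1]$. If $\kappa=1$, the limit is zero. If $\kappa<1$, the whole normalized local time is close, uniformly and in $L^1(\R)$, to a sum of independent equilibrium profiles which lie far apart and whose masses have the Poisson--Dirichlet law $PD(\kappa,0)$. Every oscillating potential has index $0$. In that case there is a single profile, and we recover the theorem of Diel and Voisin for stable potentials.
\end{abstract}

\maketitle

\section{Introduction.}

Let $(V(x),x\in\R)$ be a c\`adl\`ag process with independent and stationary increments, with $V(0)=0$, which is not identically zero. Conditionally on $V$, let $X$ be the diffusion started at $0$ with generator
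\[
\frac12e^{V(x)}\frac{d}{dx}\Big(e^{-V(x)}\frac d{dx}\Big).
\]
We denote by $L_X(t,\cdot)$ the c\`adl\`ag density of its occupation measure up to time $t$, and we set $L_X^*(t)=\sup_xL_X(t,x)$. Our subject is the random probability density $L_X(t,\cdot)/t$ for large $t$.

The model goes back to Schumacher \cite{Sc} and Brox \cite{Br}, and Tanaka \cite{Ta} obtained a localization theorem for $X(t)$ in a class of L\'evy environments. For Sinai's walk, Gantert, Peres and Shi \cite{GPS} showed that the recentered occupation measure converges to the equilibrium measure of the infinite valley of Golosov \cite{Go}. The corresponding result for $L_X$ is due to Andreoletti and Diel \cite{AD} when $V$ is a Brownian motion, and to Diel and Voisin \cite{DV} when $V$ is strictly stable with index in $[1,2]$ and is not a pure drift.

In the transient case several valleys may contribute. Andreoletti, Devulder and V\'echambre \cite{ADV} found the limit law of $L^*_X(t)/t$ for a Brownian potential with a small drift. V\'echambre \cite{Ve} extended it to spectrally negative potentials of unbounded variation such that $V(1)\in L^p$ for some $p>1$ and $\E[e^{\kappa V(1)}]=1$ for some $\kappa\in(0,1)$. Here we determine all the L\'evy environments for which $L_X^*(t)/t$ has a limit law, and we describe the whole local time in each of them.

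Replacing $X$ by $-X$ if necessary, \emph{we assume throughout that $V(x)$ does not tend to $+\infty$ as $x\to+\infty$}. Thus either $V$ oscillates and $X$ is recurrent, or $V$ drifts to $-\infty$ and $X$ tends to $+\infty$. Write $\uV$ and $\oV$ for the running infimum and supremum of $V$ on $\R_+$. Let $\N$ be the measure of the excursions of $V$ above $\uV$, and $\gamma\ge0$ the drift of the inverse local time; our conventions are in Section \ref{sec:exc}. The height and the resistance of an excursion $v$ with length $\zeta$ are
\[
H=\sup_{[0,\zeta)}v,\qquad R=\int_0^\zeta e^{v(x)}dx .
\]
We put
\[
h(c)=\N(H>c),\quad \phi(r)=\N(R>r),\quad G(r)=\gamma+\int_0^r\phi(u)du,\quad \theta(r)=\frac{r\phi(r)}{G(r)}\in[0,1],
\]
and for $\kappa\in[0,1]$ we consider the condition
\[
\Ck\kappa\qquad\qquad \lim_{r\to\infty}\theta(r)=1-\kappa .
\]
By Karamata's theorems \cite{BGT}, it means that $G$ is regularly varying with index $1-\kappa$. For $\kappa<1$ it also means that $\phi$ is regularly varying with index $-\kappa$.

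\begin{theo}\label{th:iff}
The variable $L_X^*(t)/t$ converges in law as $t\to\infty$ if and only if $\Ck\kappa$ holds for some $\kappa\in[0,1]$. The limit is $0$ if and only if $\kappa=1$.
\end{theo}

To describe the local time when $\kappa<1$, we need an infinite valley. Let $\Q_\kappa$ be the law of a path $\omega:\R\to[0,\infty]$ with two independent halves, constructed in Section \ref{sec:valley}. The left half is $-V$ conditioned to stay positive. The right half is a Doob transform, depending on $\kappa$, of $V$ killed below $0$; it may jump to $+\infty$. Set
\[
I(\omega)=\int_\R e^{-\omega(x)}dx,\qquad \tP_\kappa(d\omega)=\frac{I(\omega)^\kappa}{\Q_\kappa(I^\kappa)}\,\Q_\kappa(d\omega).
\]
For $0<\kappa<1$, the Poisson--Dirichlet law $PD(\kappa,0)$ is the law of the ranked lengths of the intervals into which the range of a $\kappa$-stable subordinator cuts $[0,1]$, see \cite{PY}. By convention $PD(0,0)$ is the point mass at $(1,0,0,\dots)$. For a function $f$ on $\R$ we write
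\[
\|f\|=\|f\|_1+\|f\|_\infty .
\]

\begin{theo}\label{th:profile}
Assume $\Ck\kappa$ with $\kappa\in[0,1)$. For each $t$ one can define, on an enlarged probability space, a sequence $(P_i)$ with law $PD(\kappa,0)$, an independent i.i.d. sequence $(\tV_i)$ with law $\tP_\kappa$, and random points $x_i(t)$, in such a way that
\[
\bigg\|\frac{L_X(t,\cdot)}t-\sum_{i\ge1}P_i\,\frac{e^{-\tV_i(\cdot-x_i(t))}}{I(\tV_i)}\bigg\|\longrightarrow0
\quad\text{and}\quad |x_i(t)-x_j(t)|\longrightarrow\infty\quad(i\ne j)
\]
in probability as $t\to\infty$.
\end{theo}

\begin{cor}\label{cor:sup}
Under the same assumption, $L_X^*(t)/t$ converges in law to $\max_iP_i/I(\tV_i)$, which is positive and finite.
\end{cor}

\begin{proof}
We shall see that each $e^{-\tV_i}$ has supremum $1$ and vanishes at $\pm\infty$, and that $\sum_iP_i/I(\tV_i)<\infty$. The claim follows because the centers move apart.
\end{proof}

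In the recurrent case no assumption is needed, and the center is the usual one. Let $m_c^+$ be the left end of the first excursion of $V$ with height at least $c$, and let
\[
J_c^+=\big(\uV(m_c^+)+c\big)\vee\oV(m_c^+-).
\]
Define $m_c^-$ and $J_c^-$ in the same way from the process $(V((-x)-),x\ge0)$. Following \cite{Ke,DV}, the bottom of the standard valley with height $c$ is $\mathfrak m_c=m_c^+$ if $J_c^+<J_c^-$, and $\mathfrak m_c=-m_c^-$ otherwise.

\begin{theo}\label{th:osc}
If $V$ oscillates, then $\Ck0$ holds. If moreover $V$ is not a compound Poisson process, then for a suitable coupling with a path $\tV$ of law $\tP_0$,
\[
\bigg\|\frac{L_X(t,\mathfrak m_{\log t}+\cdot)}t-\frac{e^{-\tV}}{\int_\R e^{-\tV(y)}dy}\bigg\|\longrightarrow0\quad\text{in probability}.
\]
For a compound Poisson process, whose minima are not attained at single points, this holds after adding to $\mathfrak m_{\log t}$ a tight random shift.
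\end{theo}

For stable $V$, the law $\tP_0$ is the one in \cite{DV}. So Theorem \ref{th:osc} contains Theorem 1.1 of \cite{DV}, with a stronger mode of convergence. The next proposition expresses our conditions in more familiar terms. Let $S(x)=\int_0^xe^{V(y)}dy$ be the scale function of $X$. Recall that $S(\infty)<\infty$ if and only if $V$ drifts to $-\infty$ \cite{BY}.

\begin{prop}\label{prop:crit}
\begin{enumerate}
\item $\Ck0$ holds if and only if $h>0$ and $h(c+1)/h(c)\to1$. This is the case whenever $V$ oscillates.
\item For $\kappa\in(0,1]$, $\Ck\kappa$ holds if and only if $V$ drifts to $-\infty$ and $r\mapsto\E[S(\infty)\wedge r]$ is regularly varying with index $1-\kappa$.
\end{enumerate}
\end{prop}

\begin{rem}
Let $V$ drift to $-\infty$ without being monotone. Arista and Rivero \cite{AR} proved that the tail of $S(\infty)$ is regularly varying with index $-\kappa$ if and only if that of $\exp\oV(\infty)$ is. Hence, for $0<\kappa<1$, $\Ck\kappa$ is equivalent to
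\[
\P(\oV(\infty)>c+y)/\P(\oV(\infty)>c)\xrightarrow[c\to\infty]{}e^{-\kappa y}\qquad\text{for all }y .
\]
This holds if $V$ is non-lattice, $\E[e^{\kappa V(1)}]=1$ and $\E[|V(1)|e^{\kappa V(1)}]<\infty$. It also holds if $\E[e^{\kappa V(1)}]<1$ and the law of $V(1)$ is convolution equivalent with index $\kappa$; see \cite{AR} for both facts.

On the other hand, let $V$ jump by $+1$ at rate $1$ and by $-1$ at rate $e^{\beta}$, where $0<\beta<1$. Then $\P(\oV(\infty)\ge n)=e^{-\beta n}$ for integers $n\geq0$, the function $h$ decays exponentially, and $\liminf r^\beta\P(S(\infty)>r)>0$. So no $\Ck\kappa$ holds, and $L_X^*(t)/t$ has no limit law.
\end{rem}

The proofs approximate the local time by a sum over independent deep valleys which are filled one after another. This picture comes from the work on transient walks and diffusions \cite{ESZ,DG,ADV,Ve}. We establish it under the sole assumption $\liminf\theta>0$, by first moment estimates that use neither scaling nor Cram\'er's condition. This generality is what allows a converse. Convergence of $L_X^*(t)/t$ forces every limit point of $\phi(t\,\cdot)/\phi(t)$, after smoothing, to solve a convolution equation with a positive kernel. Deny's theorem \cite{De} then gives regular variation. This last step is in the spirit of the Mercerian theorem of Drasin and Shea \cite[Chapter 5]{BGT}. When $\kappa=1$ we do not look for a finer normalization; see \cite{Ve} for a result in that direction.

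Section \ref{sec:env} concerns the environment. It contains the proof of Proposition \ref{prop:crit} and the construction of the infinite valley. In Section \ref{sec:diff} we prove the approximation (Proposition \ref{prop:approx}) and deduce Theorems \ref{th:profile}, \ref{th:osc} and \ref{th:iff}. The letter $C$ denotes finite positive constants, and $O_P$, $o_P$ refer to tightness and convergence in probability.

\section{Valleys of a L\'evy process.}\label{sec:env}

\subsection{Excursions above the infimum.}\label{sec:exc}

We refer to \cite[Chapter VI]{Be}. If $0$ is regular for $(-\infty,0)$, let $(v_s)$ be the excursions of $V-\uV$ away from $0$, indexed by a local time. Otherwise, and in particular for compound Poisson processes, cut the path at the successive times at which it passes strictly below its past infimum. Index the pieces by the jump times of an independent Poisson process of rate $1$, and set $\gamma=0$.

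In both cases an excursion is measured from the level of the infimum at its beginning, and we keep its terminal value $v(\zeta)\le0$. Then $(v_s)$ is a Poisson point process with intensity $ds\,\N(dv)$. The processes
\[
\xi_s=\gamma s+\sum_{u\le s}\zeta(v_u),\qquad D_s=-V(\xi_s),\qquad \Sigma_s=\gamma s+\sum_{u\le s}R(v_u)
\]
are non-zero subordinators, and $V(\xi_{s-}+x)=v_s(x)-D_{s-}$ for $0\le x\le\zeta(v_s)$. An excursion may begin with a jump. Under $\N$ the path has the transitions of $V$ killed on entering $(-\infty,0)$, and the strong Markov property holds at stopping times $T$ with $T>0$ or $v(T)>0$. Define
\[
U(dy)=\N\Big(\int_0^\zeta\ind_{v(x)\in dy}\,dx\Big),\qquad \hU(dz)=\int_0^\infty\P(D_s\in dz)\,ds .
\]
As for any renewal measure, $\sup_a\hU([a,a+1])<\infty$. We write $\tau_a$ for the first passage time of a path strictly above $a$, and $\tau'$ for the first passage time of $V$ strictly below $-1$.

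\begin{lem}\label{lem:green}
For every $\beta>0$,
\[
\sup_{a\ge0}\E\int_0^{\tau_a}e^{\beta(V(x)-a)}dx<\infty\qquad\text{and}\qquad\int e^{-\beta y}U(dy)<\infty .
\]
If $V$ drifts to $-\infty$, the measure $U$ is finite.
\end{lem}

\begin{proof}
Let $T$ be an independent exponential time with rate $q$. By the Wiener--Hopf factorization, $V(T)-\oV(T)$ is independent of $\oV(T)$ and distributed as $\uV(T)$. Hence
\begin{equation}\label{eq:WH}
q^{-1}\P(\oV(T)\le1)\,\P(\uV(T)\ge-1)\le\E\int_0^{\tau_1}\ind_{|V(x)|\le1}dx .
\end{equation}
The right side is finite. Indeed, either $-V$ is a subordinator, or from every point of $[-1,1]$ the process exceeds $1$ within a fixed time with probability bounded below.

By the strong Markov property, each of $\oV(T)$ and $-\uV(T)$ is no more likely to lie in $(k,k+1]$ than in $[0,1]$. So $q^{-1}\E[e^{\beta(V(T)-a)};\oV(T)\le a]$ is at most a constant, depending on $\beta$, times the left side of \eqref{eq:WH}. Letting $q\to0$ gives the first bound, for any non-zero L\'evy process. Applied to $-V$ it gives
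\[
\infty>\E\int_0^{\tau'}e^{-\beta V(x)}dx\ge\hU([0,1])\int e^{-\beta y}U(dy).
\]
If $V$ drifts to $-\infty$, then $\P(\oV(\infty)\le1)>0$, and \eqref{eq:WH} yields $\E[\tau']<\infty$. We may then take $\beta=0$ in the last display.
\end{proof}

\begin{lem}\label{lem:jump}
Let $y\ge0$, and let $T$ be either a constant in $(0,\infty]$ or $\inf\{s:D_s>y\}$. Set
\[
Q=\int_{(0,T]}e^{y-D_{s-}}d\Sigma_s,\qquad \mu(r)=\E\int_0^T\phi(re^{D_s-y})\,ds .
\]
Then, for $r>0$ and $0<\delta<1$,
\begin{gather}
\E[Q\wedge r]\le\E\int_0^Te^{y-D_s}G(re^{D_s-y})\,ds,\label{eq:trunc}\\
\mu(r)(1-\mu(r))\le\P(Q>r)\le\mu((1-\delta)r)+\P(Q\ge\delta r/2)^2.\label{eq:jump}
\end{gather}
\end{lem}

\begin{proof}
The compensation formula and the subadditivity of $x\wedge r$ give \eqref{eq:trunc}. The number $n$ of jumps of the integral which exceed $r$ has mean $\mu(r)$. Given the past at a stopping time, the rest of the integral is dominated, term by term, by a copy of the whole. Thus $\E[n(n-1)/2]\le\mu(r)^2$, and Bonferroni's inequality gives the lower bound. If $Q>r$ and no jump exceeds $(1-\delta)r$, then the integral gains more than $\delta r/2$ after it first reaches $\delta r/2$. This gives the upper bound.
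\end{proof}

Let $\P_y$ be the law of $V$ started at $y$, and let $R^*$ be the integral of $e^V$ until $V$ enters $(-\infty,0)$. Under $\P_y$, $R^*$ is distributed as $Q$ with $T=\inf\{s:D_s>y\}$. Its law is stochastically increasing in $y$. For $y=0$ and $T=s$ we have $Q=S(\xi_s)$, and \eqref{eq:jump} gives
\begin{equation}\label{eq:low}
\P(S(\xi_1)>u)\ge C^{-1}\phi(Cu),\qquad u\ge1 .
\end{equation}

We shall often work under the hypothesis
\[
(\mathrm H)\qquad\qquad\theta(r)\ge\theta_0>0\quad\text{for all large }r,
\]
which follows from $\Ck\kappa$ if $\kappa<1$. Since $\theta(r)/r$ is the derivative of $\log G$, (H) implies that, for fixed $u\le1$ and large $t$,
\begin{equation}\label{eq:G}
G(ut)\le u^{\theta_0}G(t)\le\theta_0^{-1}u^{\theta_0}\,t\phi(t).
\end{equation}
It also implies that, for large $t$ and all $u>0$,
\begin{equation}\label{eq:ratio}
\theta_0(1\wedge u^{-1})\le\phi(ut)/\phi(t)\le\theta_0^{-1}(1\vee u^{-1}).
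\end{equation}
Assume (H), and suppose that along a sequence $t\to\infty$ the ratio $\phi(ut)/\phi(t)$ tends to a monotone function $\nu(u)$ at its continuity points. By \eqref{eq:trunc}, $\P_y(R^*\ge\delta t)=O(\phi(t))$, so the squares in \eqref{eq:jump} are negligible. We obtain, for every $y\ge0$,
\begin{equation}\label{eq:limit}
\frac{\P_y(R^*>ut+o(t))}{\phi(t)}\longrightarrow\int_{[0,y]}\nu(ue^{z-y})\,\hU(dz)
\end{equation}
at every continuity point $u$ of the right side.

\subsection{The conditions of regular variation.}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
(1) If $V$ oscillates, then $h>0$, and the Markov property at $\tau_c$ gives $h(c+1)\ge h(c)\,\P(\uV(\tau_1)>-c)$. So $h(c+1)/h(c)\to1$.

For any $V$ we have two estimates. First, by the Markov property at $\tau_c$,
\[
\N(H>c,\ R\le e^{c-K})\le\varepsilon_K\,h(c)\quad(c\ge1),\qquad\text{where }\varepsilon_K=\P(S(\tau')\le e^{-K})\xrightarrow[K\to\infty]{}0 .
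\]
Second, cutting the excursion at the times $\tau_k$ and using Lemma \ref{lem:green},
\[
\N(R;\ H\le c)\le C+C\sum_{1\le k\le c}e^kh(k).
\]
If $h(c+1)/h(c)\to1$, the last bound is $O(e^ch(c))$. Therefore
\begin{align*}
\N(R>e^c,\ H\le c)&\le h(c-K)-h(c)+Ce^{-K}h(c-K),\\
\N(R\le e^c,\ H>c)&\le h(c)-h(c+K)+\varepsilon_Kh(c+K).
\end{align*}
It follows that
\begin{equation}\label{eq:symdiff}
\N\big(\{R>e^c\}\triangle\{H\ge c\}\big)=o(h(c)),
\end{equation}
so $\phi$ is slowly varying. Conversely, let $\phi$ be slowly varying. The first estimate gives $h(c)\le(1+o(1))\phi(e^c)$. The second then gives $\phi(e^{c+K})\le h(c)+Ce^{-K}\phi(e^c)$. Hence $h(c)\sim\phi(e^c)$, and $h(c+1)/h(c)\to1$.

(2) By (1) we may assume that $V$ drifts to $-\infty$. Put $A=S(\infty)$ and $G_A(r)=\E[A\wedge r]$.

Let $0<\kappa<1$. The condition on $G_A$ means that the tail of $A$ is regularly varying with index $-\kappa$. We use the following case of Grey's theorem \cite{Gr}. Suppose that $A$ has the law of $Q+MA$, where $(Q,M)$ is independent of $A$, $Q\ge0$, $0<M\le1$ and $\P(M<1)>0$. Then one of $Q$ and $A$ has a regularly varying tail with index $-\kappa$ if and only if the other has, and in that case $\P(Q>r)\sim(1-\E[M^\kappa])\P(A>r)$.

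Assume $\Ck\kappa$, and take $Q=S(\tau')$ and $M=e^{V(\tau')}$. The variable $eQ$ has the law of $R^*$ under $\P_1$, so its tail is regularly varying by \eqref{eq:limit}. Hence so is the tail of $A$. Conversely, take $Q=S(\xi_s)$ and $M=e^{-D_s}$, and write $\E[M^\kappa]=e^{-s\Phi}$. Then $\P(Q>r)\sim(1-e^{-s\Phi})\P(A>r)$, while in \eqref{eq:jump} we have
\[
s\,\P(D_s\le\delta)\,\phi(e^\delta r)\le\mu(r)\le s\phi(r).
\]
Letting $r\to\infty$, then $s\to0$, then $\delta\to0$, we get $\phi(r)\sim\Phi\,\P(A>r)$.

Let now $\kappa=1$. By \eqref{eq:low} and \eqref{eq:trunc}, for $r\geq 1$,
\[
C^{-1}G(r)\le G_A(r)\le\int e^{-z}G(re^z)\,\hU(dz).
\]
If $G$ is slowly varying, Potter's bounds give $G_A\le CG$ and $\int\phi(re^z/2)\hU(dz)=o(G(r)/r)$. Then $r\P(A>r)=o(G_A(r))$ by \eqref{eq:jump}, so $G_A$ is slowly varying. If $G_A$ is slowly varying, then $r\phi(r)=o(G_A(r))$ by \eqref{eq:low}. Hence $G(re^z)\le G(r)+o(G_A(r))e^{z/2}$ uniformly in $z\ge0$. This gives $G_A\le CG$, and so $\theta\to0$.
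\end{proof}

\subsection{Deep excursions.}

For an excursion $v$ we write $R_x=\int_x^\zeta e^{v}$, and we set $\N_r=\N(\,\cdot\mid R>r)$.

\begin{lem}\label{lem:w}
There is a bounded function $w$ with $\int w\,dU<\infty$ such that $\E_y[R^*\wedge r]\le e^yw(y)G(r)$ for all $y\ge0$ and $r\ge1$. Consequently, for every stopping time $T$,
\begin{equation}\label{eq:a}
\N\Big(\int_T^\zeta e^{-v(x)}(r\wedge R_x)\,dx\Big)\le G(r)\,\N\Big(\int_T^\zeta w(v(x))\,dx\Big).
\end{equation}
If $b>0$, and if $T>0$ or $v(T)>b$, then
\begin{equation}\label{eq:b}
\N\big(\exists x\in[T,\zeta):\ v(x)<b,\ R_x\ge r\big)\le e^bw(b)\,\frac{G(r)}r\,\N(T<\zeta).
\end{equation}
\end{lem}

Here and below, an integral over an empty interval is zero.

\begin{proof}
By \eqref{eq:trunc}, $e^{-y}\E_y[R^*\wedge r]\le\int_{[0,y]}e^{-z}G(re^{z-y})\hU(dz)\le CG(r)$. If $V$ drifts to $-\infty$, then $U$ is finite and we take $w$ constant.

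If $V$ oscillates, then $\theta\to1$, so $G(r')\le C(r'/r)^{1/2}G(r)$ for $1\le r'\le r$. For $y\le\log r$, the above integral is thus at most $Ce^{-y/2}G(r)$. For $y>\log r$ we use $re^{-y}\le r^{1/2}e^{-y/2}\le Ce^{-y/2}G(r)$. So we take $w(y)=Ce^{-y/2}$, which is $U$-integrable by Lemma \ref{lem:green}.

The Markov property at $x$ gives \eqref{eq:a}. The Markov property at $\inf\{x\ge T:v(x)<b\}$ gives \eqref{eq:b}.
\end{proof}

Given a time $t$, we shall keep only the part of an excursion before
\[
\rho=\inf\Big\{x<\zeta:\int_0^xe^{v}\ge\sqrt t\Big\},\qquad\text{and we set}\quad I^+=\int_0^{\rho\wedge\zeta}e^{-v(x)}dx .
\]
Fix $\eta\in(0,1]$, put $r=\eta t$, and let $t\to\infty$ through values for which $\theta(r)$ is bounded below. On $\{R>r\}$ we have $R_x\ge r/2$ for $x\le\rho$, once $t$ is large. Lemma \ref{lem:w} therefore gives
\begin{equation}\label{eq:tail}
\N_r\Big(\int_T^\rho e^{-v}\Big)\le C\,\N\Big(\int_T^\zeta w(v)\Big),\qquad
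\N_r\Big(\inf_{[T,\rho)}v<b\Big)\le Ce^b\,\N(T<\zeta).
\end{equation}
Taking for $T$ a large constant, we see that \emph{$I^+$ is uniformly integrable under $\N_r$}.

\subsection{The infinite valley.}\label{sec:valley}

The left slope is given by Tanaka's construction. For $x>0$, let $s=\inf\{u:\xi_u\ge x\}$ and
\[
W(x)=D_s+v_s(\xi_s-x),
\]
the last term being $0$ if there is no excursion with index $s$. Reversing the order of the points of a Poisson process on $[0,s]$ preserves its law. Hence $(V(\xi_s-x)-V(\xi_s),\,0<x\le\xi_s)$ has the law of $W$ restricted to $(0,\xi_s]$. We have $W\ge0$ and $W(x)\to\infty$. The integral $I^-=\int_0^\infty e^{-W}$ satisfies
\[
\E[I^-]\le\int e^{-z}\hU(dz)\,\Big(\gamma+\int e^{-y}U(dy)\Big)<\infty .
\]

For the right slope we use paths which are equal to $+\infty$ from a time $\zeta\in[0,\infty]$ on. Let $(\mathcal F_x)$ be the canonical filtration, and put
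\[
\chi(y)=\int_{[0,y]}e^{\kappa(y-z)}\,\hU(dz).
\]

\begin{prop}\label{prop:right}
Assume $\Ck\kappa$ with $\kappa<1$. There is a unique probability $\P_\kappa^\uparrow$ such that
\begin{equation}\label{eq:doob}
\P^\uparrow_\kappa(F,\ x<\zeta)=\N\big(\chi(v(x));\ F,\ x<\zeta\big),\qquad x>0,\ F\in\mathcal F_x .
\end{equation}
Under $\P_\kappa^\uparrow$, the path $\omega$ tends to $+\infty$ and $\int_0^\infty e^{-\omega}$ has a finite mean.

Fix $\eta\in(0,1]$. Let $\omega$ have law $\P^\uparrow_\kappa$, and let $R'\in[\eta,\infty]$ be independent of $\omega$, with $\P(R'>u)=(u/\eta)^{-\kappa}$ for $u\ge\eta$. An excursion $v$ with law $\N_{\eta t}$ can be coupled with $(\omega,R')$ so that, in probability,
\[
R(v)/t\to R',\qquad\|e^{-v}\ind_{[0,\rho)}-e^{-\omega}\|\to0 .
\]
\end{prop}

\begin{proof}
Fix $b>0$, and let $v^b$ be the restriction of $v$ to $[0,\tau_b\wedge\zeta)$. We first show that its law under $\N_r$ converges in total variation as $r\to\infty$. The Markov property, \eqref{eq:limit} and dominated convergence give
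\begin{equation}\label{eq:fd}
\N_r(F,\ x<\tau_b\wedge\zeta)\to\N\big(\chi(v(x));\ F,\ x<\tau_b\wedge\zeta\big),\qquad x>0,\ F\in\mathcal F_x .
\end{equation}
So there is at most one limit point, and it is enough to prove relative compactness in total variation.

By \eqref{eq:fd}, $\tau_b\wedge\zeta$ is tight under $\N_r$, and so is $\int_0^{\tau_b\wedge\zeta}e^v$. As $\phi(r+k)\sim\phi(r)$, we may replace $\N_r$ by the restriction of $\N/\phi(r)$ to $\{\tau_b<\zeta,\ R_{\tau_b}>r\}$. We split this measure into three parts. On $\{\tau_b=0\}$, the path $v^b$ is empty, so this part gives a single atom. Where $\tau_b>0$ and the jump at $\tau_b$ is at most $b$, the density on $\mathcal F_{\tau_b}$ is $\P_{v(\tau_b)}(R^*>r)/\phi(r)$, which converges boundedly. By the compensation formula, the remaining part integrates a functional $\Psi(v^b)$ to
\[
\N\Big(\int_0^{\tau_b\wedge\zeta}\Psi(v|_{[0,x)})\,j_r(v(x))\,dx\Big),\qquad j_r(y)=\int_{z>b}\frac{\P_{y+z}(R^*>r)}{\phi(r)}\,\Pi(dz),
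\]
where $\Pi$ is the L\'evy measure. If $\Pi((b,\infty))>0$, then with positive probability the process started at $y+1$ stays above $y$ until its first jump larger than $b$, independently of the size of that jump. Hence $j_r(y)\le C\,\P_{y+1}(R^*>r)/\phi(r)$. The functions $j_r$ are thus uniformly bounded on $[0,b]$, and they are nondecreasing. Since $\N(\tau_b\wedge\zeta)\le U([0,b])<\infty$, Helly's theorem gives the required compactness.

The limit laws are consistent in $b$. Their projective limit, extended by the value $+\infty$, is a probability $\P^\uparrow_\kappa$. Letting $b\to\infty$ in \eqref{eq:fd} gives \eqref{eq:doob}, which determines it. The mean of $\int e^{-\omega}$ is $\int e^{-y}\chi(y)U(dy)$. It is finite because $e^{-y}\chi(y)\le Cw(y)$, by \eqref{eq:limit} and Lemma \ref{lem:w}.

Now take $r=\eta t$. For fixed $b$ we have $\N_r(\tau_b<\rho)\to1$. By \eqref{eq:tail} with $T=\tau_b$, the norm of $e^{-v}\ind_{[\tau_b,\rho)}$ tends to $0$ in probability as $b\to\infty$, uniformly in large $t$. Passing to the limit on each interval $[\tau_b,\tau_{b'})$, the same holds for $e^{-\omega}\ind_{[\tau_b,\infty)}$. In particular $\omega$ tends to $+\infty$. Finally, for $u\ge1$,
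\[
\N_r(v^b\in\cdot\,,\ R>ur)=\frac{\phi(ur)}{\phi(r)}\,\N_{ur}(v^b\in\cdot)\longrightarrow u^{-\kappa}\,\P^\uparrow_\kappa(\omega^b\in\cdot)
\]
in total variation. Given a finite partition of $(\eta,\infty]$ into intervals, we can thus arrange that, with probability tending to $1$, $v^b=\omega^b$ and $R/t$ lies in the same interval as $R'$. It remains to let $b\to\infty$ and to refine the partition slowly enough.
\end{proof}

We define $\Q_\kappa$ as the law of the path equal to $W(-x)$ for $x<0$ and to an independent path of law $\P_\kappa^\uparrow$ for $x\ge0$. Its infimum is $0$, since $W(0+)=0$ if $0$ is regular for $(-\infty,0)$, and $\omega(0)=0$ otherwise. Also $0<\Q_\kappa(I^\kappa)<\infty$. For the processes considered in \cite{DV}, $\P_0^\uparrow$ is the law of $V$ conditioned to stay positive \cite{CD}, and the right-continuous version of $W$ is $-V$ conditioned to stay positive \cite[Theorem 28]{Do}.

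The two slopes were built differently, so we need a symmetry property. The mirror image of a path $\omega$ is $x\mapsto\omega((-x)-)$.

\begin{lem}\label{lem:mirror}
Suppose that $V$ oscillates. The mirror image of the infinite valley of $-V$ has law $\Q_0=\tP_0$. If $V$ is compound Poisson, this holds after a random translation.
\end{lem}

\begin{proof}
Let $T$ be an independent exponential time with rate $q$, and let $m$ be the first point of $[0,T]$ at which $\uV$ takes the value $\uV(T)$. The paths before and after $m$ are independent. The first one, reversed, is an initial piece of $W$ whose length tends to infinity as $q\to0$. For the second, put $\varphi(q)=\gamma q+\N(1-e^{-q\zeta})$. On $\{x<T-m\}$ its law on $\mathcal F_x$ has density $e^{-qx}\chi_q(v(x))\ind_{x<\zeta}$ with respect to $\N$, where
\[
\chi_q(y)=\frac{\P(\uV(T)\ge-y)}{\varphi(q)}=\int_0^\infty\E[e^{-q\xi_s};D_s\le y]\,ds\ \uparrow\ \hU([0,y])\qquad(q\downarrow0).
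\]
The path reversed at $T$ is distributed as $-V$. Let $m'$ be its first minimum point. Then $T-m\ge m'\to\infty$ in probability. By monotone convergence, $\zeta=\infty$ under $\P_0^\uparrow$, and the path seen from $m$ converges to $\Q_0$ in total variation on compact sets. The same applies to the reversed path seen from $m'$.

If $V$ is not compound Poisson, the minimum is unique \cite[Proposition VI.4]{Be}, so $m=T-m'$ and we are done. In the compound Poisson case, the Markov property under $\N$ at the first zero after time $k$ gives $\P(T-m'-m>k)\le\N(\zeta>k)\,\hU(\{0\})$. So $T-m'-m$ is tight, and the claim holds with the translation which moves the leftmost zero to the origin.
\end{proof}

\section{Diffusion in a L\'evy environment.}\label{sec:diff}

\subsection{Asymptotic behavior on the half-line.}

We represent $S(X)$ as a time change of a Brownian motion $B$ independent of $V$. Then $L_X(t,x)=e^{-V(x)}L_B(u,S(x))$, where $u$ is the time at which the integral of the right side over $\R$ equals $t$. Let $\sigma(x)$ be the hitting time of $S(x)$ by $B$, and put
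\[
f_u(x)=e^{-V(x)}L_B(u,S(x))\ind_{x\ge0}.
\]
The mass $\|f_u\|_1$ is continuous in $u$. It tends to infinity as $u\uparrow\sigma(\infty)$, because the variables $\int_k^{k+1}f_{\sigma(k+1)}$ are positive and i.i.d. So we can define $L^+(y)=f_u$ when $\|f_u\|_1=y$. This is the local time of $X$ on $\R_+$ at the moment when $X$ has spent a time $y$ there.

We use the Ray--Knight theorems \cite[Chapter XI]{RY} in the following form. For a Brownian motion started at $a$ and stopped at $b>a$, the local time read from $b$ downwards is a squared Bessel process started at $0$, of dimension $2$ on $[a,b]$ and of dimension $0$ below $a$. If the motion is stopped when its local time at $a$ reaches $z$, then its local time at distance $d$ from $a$ has mean $z$ and variance $4zd$.

We also need the weighted maximal inequality of Chow, Birnbaum and Marshall. If $Z$ is a continuous nonnegative submartingale started at $0$, and $p$ is positive, deterministic and nonincreasing, then
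\begin{equation}\label{eq:chow}
\P\big(\sup pZ>a\big)\le a^{-1}\int p\ d\E[Z].
\end{equation}
Indeed $pZ\le\int p\,dZ$, and Doob's inequality applies to the right side.

Given $r\ge1$, call an excursion \emph{deep} if $R>r$. Let $s_1<s_2<\cdots$ be the indices of the deep excursions, $[g_i,d_i]$ their intervals and $R_i$ their resistances, and let $d_0=0$. We decompose
\[
f_u=f_u^0+\sum_{i\ge1}f_u^i,\qquad\text{where}\quad f_u^i=f_{u\wedge\sigma(d_i)}-f_{u\wedge\sigma(g_i)}\quad(i\ge1).
\]
Each term is nonnegative and nondecreasing in $u$.

\begin{lem}\label{lem:shallow}
For all $s,a>0$ and $r\ge1$, we have $\P\big(\|f^0_{\sigma(\xi_s)}\|>a\big)\le CsG(r)/a$.
\end{lem}

\begin{proof}
Let $\mathcal S=[0,\xi_s]\setminus\bigcup_i[g_i,d_i)$, and write $f^0_{\sigma(\xi_s)}(x)=e^{-V(x)}Z(x)$. Condition on $V$, and apply the Ray--Knight theorem to each of the finitely many intervals of $\mathcal S$. As $x$ decreases from $\xi_s$ to $0$, $Z$ is a sum of independent continuous submartingales, with total mean $2\int_{\mathcal S\cap[x,\infty)}e^V$. The weight $e^{-\uV(x)}\ge e^{-V(x)}$ is nonincreasing in this direction. So \eqref{eq:chow} gives
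\[
\P\big(\|f^0_{\sigma(\xi_s)}\|_\infty>a\big)\le\frac2a\,\E\int_{\mathcal S}e^{V-\uV}\le\frac{2sG(r)}a .
\]
The mean of the $L^1$ norm is $2\,\E\int_{\mathcal S}e^{V(y)}\int_0^ye^{-V(x)}dx\,dy$. The pairs $x<y$ in the same excursion contribute at most $2sG(r)\int w\,dU$, by \eqref{eq:a} with $T=0$. The other pairs contribute at most $2sG(r)\E[I^-]$, by the compensation formula, since $\E\int_0^{\xi_u}e^{V(\xi_u)-V(x)}dx\le\E[I^-]$ for every $u$.
\end{proof}

From now on $r=\eta t$, with $\eta\in(0,1]$ and $\phi(r)>0$. The deep excursions are i.i.d. with law $\N_r$. They are independent of the stretches of $V$ on the intervals $[d_{i-1},g_i)$, which are also i.i.d. Read backwards from $g_i$, the $i$th stretch is distributed as $W$ stopped at the beginning of its first deep excursion. With extra randomness we extend these reversed stretches to independent copies $W_i$ of $W$. Define
\[
\pi_i(x)=e^{-W_i(-x)}\ind_{x<0}+e^{-v_{s_i}(x)}\ind_{0\le x<\rho},\qquad I_i=\|\pi_i\|_1=I_i^-+I_i^+ .
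\]
Note that $\|\pi_i\|_\infty=1$. Let
\[
\ell_i(u)=e^{-\uV(g_i)}L_B\big(u\wedge\sigma(d_i),S(g_i)\big).
\]
During $[\sigma(g_i),\sigma(d_i)]$ this increases continuously from $0$ to $M_i=2R_i\ee_i$, where the $\ee_i$ are i.i.d. standard exponential variables, independent of $V$ and of the $W_i$. In particular the pairs $(\pi_i,M_i)$ are i.i.d.

\begin{lem}\label{lem:deep}
Fix $\eta$, $i$ and $K$, and let $t\to\infty$ through values for which $\theta(\eta t)$ is bounded below. Then
\[
\sup_{u:\ \ell_i(u)\le Kt}\big\|f_u^i-\ell_i(u)\,\pi_i(\cdot-g_i)\big\|=o_P(t).
\]
\end{lem}

\begin{proof}
For $x\ge-g_i$, set $V_i(x)=V(g_i+x)-\uV(g_i)$ and $a(x)=\int_0^xe^{V_i}$. By the Markov property and Brownian scaling, there is a standard Brownian motion $\beta$, independent of $V$, such that
\[
f^i_u(g_i+x)=e^{-V_i(x)}L_\beta(u',a(x)),\qquad\ell_i(u)=L_\beta(u',0).
\]
Here $u'$ is at most the hitting time of $R_i$ by $\beta$. It is also at most $u^*=\inf\{u:L_\beta(u,0)>Kt\}$. By scaling and the joint continuity of Brownian local time,
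\[
\Gamma:=\sup_zL_\beta(u^*,z)=O_P(t),\qquad\sup_{u\le u^*,\,|z|\le\sqrt t}|L_\beta(u,z)-L_\beta(u,0)|=o_P(t).
\]

Fix $k$. With probability tending to $1$, we have $e^{-V_i}=\pi_i$ and $|a|\le\sqrt t$ on $[-k,\rho)$. As $\|\pi_i\|$ is tight, the error on this interval is $o_P(t)$.

The whole path $(V_i(-x),\,0<x\le g_i)$ is distributed as $W$ stopped at the beginning of its $i$th deep excursion. So the norms of $e^{-V_i}$ and $\pi_i$ to the left of $-k$ tend to $0$ in probability as $k\to\infty$, uniformly in $t$. The error there is at most $\Gamma$ times their sum.

It remains to bound the local time on $[\rho,\zeta)$, where $V_i=v_{s_i}=:v$. At the last admissible time $u'$, its conditional mean at $x$ is at most $e^{-v(x)}(Kt\wedge2R_x)$. By \eqref{eq:a}, its integral has mean at most $Ct\,\N(\int_\rho^\zeta w(v))$. This is $o(t)$ by dominated convergence, since for a given excursion $\rho=\infty$ when $t$ is large.

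For the supremum, fix $b>0$ and $\delta<\eta$. Since $\N(\rho<\zeta)=\phi(\sqrt t)\to0$, \eqref{eq:b} shows that, with probability tending to $1$, every $x\in[\rho,\zeta)$ satisfies $v(x)\ge b$ or $R_x<\delta t$. In the first case the local time at $x$ is at most $e^{-b}\Gamma$. In the second it is at most the maximum on $[0,\delta t]$ of a squared Bessel process of dimension $2$ started at $0$. This maximum is $\delta t$ times a variable with a fixed law. Let $b\to\infty$ and $\delta\to0$.
\end{proof}

Filling the deep valleys one after another until their total mass is $y$ gives
\[
\lambda_i(y)=M_i\wedge\frac{\big(y-\sum_{j<i}M_jI_j\big)^+}{I_i},\qquad F(y)=\sum_{i\ge1}\lambda_i(y)\,\pi_i(\cdot-g_i).
\]

\begin{prop}\label{prop:approx}
Assume $(\mathrm H)$. For all $K,\delta>0$,
\[
\lim_{\eta\to0}\limsup_{t\to\infty}\P\Big(\sup_{y\le Kt}\|L^+(y)-F(y)\|>\delta t\Big)=0 .
\]
\end{prop}

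\begin{proof}
Let $\varepsilon>0$ and $s=K_1/\phi(t)$. The number of $i$ with $s_i\le s$ and $R_i>t$ is Poisson with mean $K_1$. For these $i$ we have $M_iI_i\ge2t\ee_iI_i^-$. So we can choose $K_1$, independently of $\eta$ and $t$, such that $\sum_{s_i\le s}M_iI_i>2Kt$ with probability at least $1-\varepsilon$. We work on this event.

Let $u_0\le\sigma(\xi_s)$ be the first time at which $\sum_i\ell_i(u)I_i=2Kt$, and set
\[
\Delta=\sup_{u\le u_0}\Big\|f_u-\sum_i\ell_i(u)\pi_i(\cdot-g_i)\Big\| .
\]
For fixed $\eta$, the number of $i$ with $s_i\le s$ is tight by \eqref{eq:ratio}, and $\ell_i(u_0)\le2Kt/I_i^-=O_P(t)$. Lemmas \ref{lem:shallow} and \ref{lem:deep} and \eqref{eq:G} give, for every $\delta'>0$,
\begin{equation}\label{eq:Delta}
\limsup_{t\to\infty}\P(\Delta>\delta't)\le CK_1\eta^{\theta_0}/\delta' .
\end{equation}

Suppose that $\Delta<Kt$, and let $y\le Kt$. Then $L^+(y)=f_u$ for some $u\le u_0$. Put $y'=\sum_i\ell_i(u)I_i$. The functions $\ell_i$ increase one after another, so $\ell_i(u)=\lambda_i(y')$. Hence $\|L^+(y)-F(y')\|\le\Delta$ and $|y-y'|\le\Delta$. Since $\sum_iI_i|\lambda_i(y)-\lambda_i(y')|=|y-y'|$, we have for $\eta<\eta_1<1$
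\[
\|F(y)-F(y')\|\le\Delta+\sum_{s_i\le s,\ R_i\le\eta_1t}M_i+\Delta\max_{s_i\le s,\ R_i>\eta_1t}\frac1{I_i^-}.
\]
The sum has mean at most $2sG(\eta_1t)\le CK_1\eta_1^{\theta_0}t$. For fixed $\eta_1$, the maximum is tight, uniformly in $\eta$. We choose $\eta_1$ small and then apply \eqref{eq:Delta} with $\eta\to0$.
\end{proof}

If $V$ drifts to $-\infty$, the total local time of $X$ on $\R_-$ is bounded and has compact support. Thus, almost surely,
\begin{equation}\label{eq:transient}
\|L_X(t,\cdot)-L^+(t-O(1))\|=O(1).
\end{equation}
Under (H) and for fixed $\eta$, the map $F$ is Lipschitz on $[0,t]$ with a tight constant. So in the transient case, (H) and Proposition \ref{prop:approx} imply
\begin{equation}\label{eq:transient2}
\|L_X(t,\cdot)-L^+(t)\|=o_P(t).
\end{equation}

\subsection{Limit law of the normalized local time.}

Assume $\Ck\kappa$ with $\kappa<1$, and fix $\eta$. Apply Proposition \ref{prop:right} to each deep excursion, with independent extra randomness. We get i.i.d. triples $(R_i',\ee_i,\omega_i)$ with independent components, where $\omega_i$ has law $\Q_\kappa$ and left half $W_i$, such that
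\begin{equation}\label{eq:couple}
R_i/t\to R_i',\qquad\|\pi_i-e^{-\omega_i}\|\to0\qquad\text{in probability}.
\end{equation}

If $\kappa=0$, then $M_1/t\to\infty$. Moreover $g_1=m^+_{\log t}$ with probability tending to $1$, by \eqref{eq:symdiff} and the slow variation of $\phi$. Letting $\eta$ tend to $0$ slowly with $t$ in Proposition \ref{prop:approx}, we obtain a path $\tV^+=\omega_1$ with law $\tP_0$ such that
\begin{equation}\label{eq:one}
\sup_{y\le t}\bigg\|L^+(y)-y\,\frac{e^{-\tV^+(\cdot-m^+_{\log t})}}{I(\tV^+)}\bigg\|=o_P(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:profile}]
The oscillating case is contained in Theorem \ref{th:osc}, which is proved below. So let $V$ drift to $-\infty$. By \eqref{eq:transient2} we may replace $L_X(t,\cdot)$ by $L^+(t)$, and \eqref{eq:one} settles the case $\kappa=0$.

Let $0<\kappa<1$. Consider a Poisson process of points $(z,R',\ee,\omega)$, with $z>0$, whose intensity is
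\[
dz\ \kappa (R')^{-\kappa-1}dR'\ e^{-\ee}d\ee\ \Q_\kappa(d\omega).
\]
Its points with $R'>\eta$, ordered by $z$, can be identified with the triples in \eqref{eq:couple}. Put $T=2R'\ee I(\omega)$. By a change of variables, the points $(z,T,\omega)$ have intensity $C\,dz\,T^{-\kappa-1}dT\,\tP_\kappa(d\omega)$. So the $T$'s are the jumps of a $\kappa$-stable subordinator, and they carry independent marks with law $\tP_\kappa$. Give the point $j$ the weight
\[
p_j=T_j\wedge\Big(1-\sum_{z_k<z_j}T_k\Big)^+ .
\]
The ranked positive weights $(P_i)$ have law $PD(\kappa,0)$. Their marks $(\tV_i)$ are i.i.d. and independent of $(P_i)$.

Let $p_j^\eta$ be the weights computed from the points with $R'>\eta$ only, with $p_j^\eta=0$ for the other points. There is a finite random $z_0$ such that $p_j=p_j^\eta=0$ whenever $z_j>z_0$ and $\eta\le1$. Since $\kappa<1$, both $T_j$ and $T_j/I(\omega_j)=2R_j'\ee_j$ are summable over $z_j\le z_0$. Hence $\sum_iP_i/I(\tV_i)<\infty$ and, by dominated convergence,
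\begin{equation}\label{eq:weights}
\sum_j|p_j^\eta-p_j|\,\big(1+1/I(\omega_j)\big)\xrightarrow[\eta\to0]{}0\qquad\text{a.s.}
\end{equation}
Give each point with $R'>\eta$ the center $g_i$ of the corresponding excursion. If the point of rank $i$ has $R'\le\eta$, give it the center $-it$. For fixed $\eta$ these centers move apart as $t\to\infty$. By \eqref{eq:couple}, $F(t)/t$ differs in norm by $o_P(1)$ from the sum of the functions $p_j^\eta e^{-\omega_j}/I(\omega_j)$ translated to their centers. We conclude with Proposition \ref{prop:approx} and \eqref{eq:weights}, letting $\eta\to0$ slowly with $t$.
\end{proof}

Suppose now that $V$ oscillates. We must decide on which side of the origin the time is spent. Let
\[
u^+(y)=\inf\{u:\|f_u\|_1\ge y\},\qquad\Lambda^+(y)=\log L_B(u^+(y),0).
\]
Fix $\delta\in(0,1)$, put $c=\log t$, and let $E^+$ be the smallest interval containing $J_c^+$, $\Lambda^+(\delta t)$ and $\Lambda^+(t)$. Define $L^-,u^-,\Lambda^-,E^-,\tV^-$ in the same way for the negative half-line. The two halves of $V$ are independent, and so are the positive and negative excursions of $B$ indexed by local time. Hence $E^+$ and $E^-$ are independent.

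\begin{lem}\label{lem:anti}
For every $K$, $\ \sup_{a\in\R}\P\big(\operatorname{dist}(a,E^+)\le K\big)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Write $m=m_c^+$ and $p=te^{\uV(m)}$, so that $J_c^+=\log p\vee\oV(m-)$. We claim that, for $y\in\{\delta t,t\}$,
\begin{equation}\label{eq:Lambda}
\Lambda^+(y)=\log p\vee\log S(m)+O_P(1).
\end{equation}
Evaluating \eqref{eq:one} at $m$ and $m-$ shows that $\log L_B(u^+(y),S(m))=\log p+O_P(1)$. Before $\sigma(m)$, the motion $B$ gains at $0$ an exponential local time with mean $2S(m)$. Afterwards, while its local time at $S(m)$ grows to $z$, it gains at $0$ a local time with mean $z$ and variance $4zS(m)$. Markov's inequality gives the upper bound in \eqref{eq:Lambda}. For the lower bound, use the first gain when $S(m)\ge\varepsilon p$, and Chebyshev's inequality for the second gain when $S(m)<\varepsilon p$, with $\varepsilon$ small.

By the compensation formula,
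\[
\sup_a\P(|\log p-a|\le K)\le\N(H\ge c)\,\sup_a\hU([a,a+2K])\to0 .
\]
It therefore suffices to prove the following for every $K$: with probability tending to $1$, uniformly in $a$, the numbers $\log S(m)$ and $\oV(m-)$ are both below $a-K$ or both above $a+K$. Both tend to $+\infty$, so this is clear for $a\le a_0$, whatever the constant $a_0$.

Let $\varepsilon>0$. For $a\ge K'>K$, put $x_1=\tau_{a-K'}$ and $x_2=\tau_{a+K'}+1$. Lemma \ref{lem:green} and the Markov property give
\[
\P(S(x_1)\ge e^{a-K})\le Ce^{K-K'},\qquad\P(S(x_2)\le e^{a+K})\le\P(S(1)\le e^{K-K'}).
\]
Choose $K'$ so that both bounds are at most $\varepsilon$. Outside these two events, the desired property holds if $m\le x_1$ or $m\ge x_2$. If $x_1<m<x_2$, then the infimum of $V(x_1+\cdot)-V(x_1)$ up to one unit of time after its passage above $2K'$ is at most $K'-a$. As $V$ oscillates, this has probability at most $\varepsilon$ for all $a\ge a_0$, if $a_0$ is large.
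\end{proof}

\begin{proof}[Proof of Theorem \ref{th:osc}]
Condition $\Ck0$ was proved in Proposition \ref{prop:crit}. If two intervals meet, one of them contains an endpoint of the other. So, by independence and Lemma \ref{lem:anti}, $E^+$ and $E^-$ are disjoint with probability tending to $1$.

On the event $\mathcal E=\{J_c^+<J_c^-\}$ we then have $\Lambda^+(t)<\Lambda^-(\delta t)$, and so $u^+(t)<u^-(\delta t)$. Thus $X$ spends at most $\delta t$ in $\R_-$ before time $t$. By monotonicity and \eqref{eq:one}, on $\mathcal E$,
\begin{align*}
\|L_X(t,\cdot)-L^+(t)\|&\le\|L^+(t)-L^+((1-\delta)t)\|+\|L^-(\delta t)\|\\
&=\delta t\big(2+1/I(\tV^+)+1/I(\tV^-)\big)+o_P(t).
\end{align*}
As $\delta$ is arbitrary, the required approximation holds on $\mathcal E$ with the path $\tV^+$. In the same way it holds outside $\mathcal E$ with the mirror image of $\tV^-$.

It remains to see that choosing a side does not bias the valley. Recall that $m_c^+=g_1=\xi_{s_1-}$ with probability tending to $1$. Fix $k$, and define $J'$ like $J_c^+$, with $\xi_{s_1-k}$ in place of $m_c^+$. Given $s_1>k$, an event whose probability tends to $1$, the variable $J'$ is independent of the excursions with indices in $(s_1-k,s_1]$, indexed backwards from $s_1$. Also $J_c^+-J'$ is tight. By Lemma \ref{lem:anti} for the negative side, $\mathcal E$ and $\{J'<J_c^-\}$ differ by an event of vanishing probability.

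Consequently, for each $K$, the joint law of $\ind_{\mathcal E}$ and $\tV^+|_{[-K,\infty)}$ is at total variation distance $o(1)$ from the product of its marginals. Letting $K\to\infty$ slowly, we can replace $\tV^+$ by a path of the same law which is independent of $\mathcal E$, while changing $e^{-\tV^+}$ by $o_P(1)$ in norm. We do the same for $\tV^-$. Let $\tV$ be $\tV^+$ on $\mathcal E$ and the mirror image of $\tV^-$ otherwise, translated as in Lemma \ref{lem:mirror} in the compound Poisson case. By that lemma, $\tV$ has law $\tP_0$.
\end{proof}

\subsection{The degenerate case and the converse.}

Theorem \ref{th:osc} gives Theorem \ref{th:iff} for oscillating $V$. \emph{In this subsection $V$ drifts to $-\infty$.}

\begin{prop}\label{prop:zero}
If $\liminf\theta=0$, then $L_X^*(t)/t\to0$ in probability along some sequence $t\to\infty$. Moreover $L_X^*(t)/t\to0$ in probability as $t\to\infty$ if and only if $\theta\to0$.
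\end{prop}

\begin{proof}
By \eqref{eq:transient} we may consider $\|L^+(t)\|_\infty$ instead of $L^*_X(t)$. We show that it is $o_P(t)$ along any sequence of pairs $(t,r)$ such that
\begin{equation}\label{eq:pairs}
r\to\infty,\qquad r/t\to0,\qquad\theta(r)\,t/r\to0 .
\end{equation}
Such pairs exist if $\liminf\theta=0$. If $\theta\to0$, a suitable $r$ exists for every sequence of times $t\to\infty$.

Let $T_k$ be the integral of $f_{\sigma(\xi_{2k})}-f_{\sigma(\xi_{2k-1})}$ over $[\xi_{2k-2},\xi_{2k-1}]$. These variables are i.i.d. By the Ray--Knight theorem,
\[
T_1=\int_0^{\xi_1}e^{V(\xi_1)-V(x)}\,Z\Big(\int_x^{\xi_1}e^{V(y)-V(\xi_1)}dy\Big)dx .
\]
Here $Z$ is a squared Bessel process of dimension $0$, independent of $V$ on $[0,\xi_1]$, and $Z(0)$ is distributed as $2\ee S(\xi_1)$, with $\ee$ an independent standard exponential variable. By scaling, $\P(T_1>z/C\mid Z(0)=z)\ge1/C$ for all $z\ge1$. With \eqref{eq:low} this gives $\P(T_1>u)\ge C^{-1}\phi(Cu)$ for $u\ge1$. Since also $\E[T_1\wedge1]>0$, there is $c_0>0$ such that $\E[T_1\wedge r]\ge c_0G(r)$ for all $r\ge1$.

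Let $n=\lceil2t/(c_0G(r))\rceil$ and $s=2n$, so that $sG(r)\le Ct$. The sum $\sum_{k\le n}T_k\wedge r$ has mean at least $2t$ and variance at most $r$ times its mean. Hence $\|f_{\sigma(\xi_s)}\|_1\ge t$ with probability at least $1-2r/t$. Also $s\phi(r)\to0$ by \eqref{eq:pairs}, so with probability tending to $1$ no excursion with index at most $s$ has $R>r$.

Given $V$, the square of $L_B(\sigma(\xi_s),S(x))$ is a submartingale as $x$ decreases, with mean $8(S(\xi_s)-S(x))^2$. By \eqref{eq:chow},
\[
\P\big(\|f_{\sigma(\xi_s)}\|_\infty>\delta t\mid V\big)\le\frac{16}{\delta^2t^2}\iint_{0<x<y<\xi_s}e^{V(x)+V(y)-2\uV(x)}dx\,dy .
\]
Take the mean of the double integral on the event that all these excursions have $R\le r$, and separate the pairs lying in the same excursion from the others. We get at most
\[
s\,\N(R^2;R\le r)+s\,G(r)^2\int e^{-z}\hU(dz)\le Cs\,rG(r)\le Crt=o(t^2).
\]
This proves that $\|L^+(t)\|_\infty=o_P(t)$.

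Conversely, suppose that $\theta(t)$ is bounded below along a sequence, and take $r=t$. As $s_1\phi(t)$ is standard exponential, Lemma \ref{lem:shallow} gives $\|f_{\sigma(g_1)}\|=O_P(t)$. With probability at least $e^{-1/2}$ we have $M_1>t$. On this event, at the time $u$ when $\ell_1(u)=t$, Lemma \ref{lem:deep} gives $\|f_u\|_\infty\ge t-o_P(t)$ and $\|f_u\|_1=O_P(t)$. So, for some $K$, we have $\P(\|L^+(Kt)\|_\infty>t/2)\ge1/2$ for large $t$ in the sequence.
\end{proof}

For the last step we use Deny's theorem \cite{De} in the following form. Let $k$ be a non-zero, finite, absolutely continuous positive measure on $\R$. Every continuous positive solution of $f=f*k$ is a mixture of the functions $x\mapsto e^{-\kappa x}$, where $\kappa$ ranges over the real roots of $\int e^{\kappa y}k(dy)=1$.

\begin{prop}\label{prop:converse}
Assume $(\mathrm H)$, and suppose that $L_X^*(t)/t$ converges in law to some $Y$. Then $\Ck\kappa$ holds for some $\kappa<1$.
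\end{prop}

\begin{proof}
\emph{Step 1: the time needed to reach the level $t$.}
Mark each excursion with an independent standard exponential variable $\ee$ and an independent copy of $I^-$. Put $M=2R\ee$ and $I=I^-+I^+$, and keep the notation $\N$ for the marked measure. In a Poisson point process with this intensity, let $s^*$ be the first index with $M>t$, and define
\[
Z_{t,\eta}=\sum_{s\le s^*}\Big(1\wedge\frac{M_s}t\Big)I_s\,\ind_{R(v_s)>\eta t}.
\]
We have $\N(M>t)\ge e^{-1/2}\phi(t)$ and $\N(M>t,\ R\le\eta t)\le2G(\eta t)/t$. So, by \eqref{eq:G}, the excursion with index $s^*$ is deep except on an event of probability at most $C\eta^{\theta_0}$. Outside this event, $Z_{t,\eta}<u$ is equivalent to $\max_i\lambda_i(ut)>t$, when we identify the marked deep excursions with the i.i.d. sequence $(M_i,I_i)$.

The function $\pi_i(\cdot-g_i)$ vanishes to the right of $d_i$ and is uniformly $o_P(1)$ to the left of $d_{i-1}$. Hence $\|F(ut)\|_\infty=\max_i\lambda_i(ut)+o_P(t)$ for fixed $\eta$. By Proposition \ref{prop:approx} and \eqref{eq:transient2}, for all but countably many $u>0$,
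\begin{equation}\label{eq:Z}
\lim_{\eta\to0}\limsup_{t\to\infty}\big|\P(Z_{t,\eta}<u)-\P(1/Y<u)\big|=0 .
\end{equation}

\emph{Step 2: convergence of the means.}
By the compensation formula,
\begin{equation}\label{eq:mean}
\E[Z_{t,\eta}]=\frac{\N\big((1\wedge M/t)\,I;\ R>\eta t\big)}{\N(M>t)}.
\end{equation}
Let $\eta'<\eta$. On $\{R\ge2\sqrt t\}$ we have $RI^+\le2\int_0^\zeta e^{-v(x)}R_x\,dx$. So \eqref{eq:a} and \eqref{eq:G} give, for large $t$,
\[
\E|Z_{t,\eta'}-Z_{t,\eta}|\le\frac{C\,\N(RI;\ \eta't<R\le\eta t)}{t\phi(t)}\le C\eta^{\theta_0}.
\]
Letting $\eta'\to0$ and using \eqref{eq:Z}, we get for every $K$
\[
\limsup_{t\to\infty}\big|\E[Z_{t,\eta}\wedge K]-\E[Y^{-1}\wedge K]\big|\le C\eta^{\theta_0}.
\]
For fixed $\eta$ the family $Z_{t,\eta}$ is uniformly integrable as $t\to\infty$. Indeed, its number of non-zero terms is dominated by a geometric variable, by \eqref{eq:ratio}. The terms with $I_s>K$ have total mean at most $C_\eta\,\N_{\eta t}(I;I>K)$, which is uniformly small for large $K$. It follows that $c_*=\E[1/Y]$ is finite and that
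\begin{equation}\label{eq:cstar}
\limsup_{t\to\infty}\big|\E[Z_{t,\eta}]-c_*\big|\le C\eta^{\theta_0}.
\end{equation}

\emph{Step 3: a convolution equation.}
By \eqref{eq:ratio} and Helly's theorem, every sequence $t\to\infty$ has a subsequence along which $\phi(ut)/\phi(t)$ tends to a positive nonincreasing function $\nu(u)$ at its continuity points. Fix such a subsequence, and set
\[
\psi(a)=\E\Big[\nu\Big(\frac a{2\ee}\Big)\Big]=a\int_0^\infty\nu\Big(\frac1{2x}\Big)e^{-ax}dx .
\]
This function is finite, positive and continuous. By \eqref{eq:ratio} and dominated convergence, $\N(M>t)/\phi(t)\to\psi(1)$.

For the numerator of \eqref{eq:mean}, the Markov property gives
\[
\N(I^+;\ R>ut)=\N\Big(\int_0^{\rho\wedge\zeta}e^{-v(x)}\,\P_{v(x)}\big(R^*>ut-a_x\big)\,dx\Big),\qquad a_x=\int_0^xe^v\le\sqrt t .
\]
By Lemma \ref{lem:w}, the integrand is at most $C_u\,w(v(x))\phi(t)$. Define the finite measure
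\[
k_0=\E[I^-]\,\delta_0+\iint_{0\le z\le y}e^{-y}\,\delta_{y-z}\ \hU(dz)\,U(dy)
\]
on $[0,\infty)$. By \eqref{eq:limit}, Fubini's theorem and dominated convergence, for almost every $u>0$,
\[
\N(I;\ R>ut)/\phi(t)\longrightarrow\nu_1(u):=\int\nu(ue^{-y})\,k_0(dy).
\]
Write $1\wedge M/t=\int_0^1\ind_{R>at/(2\ee)}\,da$. For almost every $\eta$, the numerator of \eqref{eq:mean} divided by $\phi(t)$ then tends to $\int_0^1\E[\nu_1(\eta\vee\frac a{2\ee})]\,da$. Let $\eta\to0$ and use \eqref{eq:cstar}. This gives
\[
c_*\psi(1)=\int_0^1da\int\psi(ae^{-y})\,k_0(dy)=\int\psi(e^{-y})\,k(dy),
\]
where $k$ is the convolution of $k_0$ with $e^{-y}\ind_{y>0}\,dy$. In particular $c_*>0$.

If $e^x$ is a continuity point of $\nu$, the same argument applies to the subsequence multiplied by $e^x$, whose limit function is $\nu(e^x\cdot)/\nu(e^x)$. Hence $f(x)=\psi(e^x)$ satisfies
\[
c_*f(x)=\int_0^\infty f(x-y)\,k(dy)
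\]
for a dense set of $x$. By monotonicity and continuity, it does so for all real $x$.

\emph{Step 4: conclusion.}
The measure $k$ is carried by $(0,\infty)$, so the equation $\int e^{\kappa y}k(dy)=c_*$ has at most one real root. By Deny's theorem it has exactly one root $\kappa$, and $\psi(a)=\psi(1)a^{-\kappa}$. By uniqueness of Laplace transforms, $\nu(u)$ is a constant multiple of $u^{-\kappa}$. Being continuous at $1$, it equals $u^{-\kappa}$.

Neither $k$ nor $c_*$ depends on the subsequence. Therefore $\phi$ is regularly varying with index $-\kappa$. Finally $\kappa\ge0$ because $\nu$ is nonincreasing, and $\kappa\le1-\theta_0$ because \eqref{eq:G} gives $\nu(u)\le\theta_0^{-1}u^{\theta_0-1}$ for $u\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
If $\Ck\kappa$ holds, then $L_X^*(t)/t$ converges in law. The limit is positive if $\kappa<1$, by Corollary \ref{cor:sup}, and zero if $\kappa=1$, by Proposition \ref{prop:zero}.

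Conversely, suppose that $L_X^*(t)/t$ converges in law. If $\liminf\theta>0$, Proposition \ref{prop:converse} applies. If $\liminf\theta=0$, the first part of Proposition \ref{prop:zero} shows that the limit is $0$, and the second part gives $\Ck1$.
\end{proof}

\end{document}
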